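\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}
\title{A proof of the anti-Vakhitov-Kolokolov criterion for gap solitons in linear and nonlinear lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyze the spectral stability of gap solitons (GSs) in the one-dimensional Gross-Pitaevskii equation with linear and nonlinear lattices. Simulations by Sakaguchi and Malomed suggested that it is governed by the inverted Vakhitov-Kolokolov (``anti-VK'') condition, $dN/d\mu>0$, for the norm $N$ and chemical potential $\mu$. We prove lower and upper bounds on the number of unstable modes, in any bandgap and for any ratio of the lattice periods. For fundamental GSs in the lower half of a gap, $dN/d\mu\geq0$ is necessary for stability at any amplitude. It is also sufficient, oscillatory instabilities being excluded, if the nonlinear frequency shift is below one sixth of an explicit interband mismatch. In the upper half of a gap the sign is reversed. The criterion is then applied to broad GSs. For directly commensurate lattices, including the uniform nonlinearity, we prove that stable GSs exist. In all other cases we prove a threshold for the norm, and find the limit norm and the slope of $N(\mu)$ at the band edge in closed form. Two families previously reported as stable turn out to be unstable close to the edge. A third-order commensurability, in contrast, supports stable broad GSs.
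\end{abstract}

\section{Introduction}

Periodic potentials support gap solitons (GSs) in Bose-Einstein condensates and optical media. Their stability is harder to establish than that of ordinary solitons. For the latter, the second variation of the action has finitely many negative directions. This underlies the Vakhitov-Kolokolov (VK) criterion \cite{VK}, the instability theorems of Jones and Grillakis \cite{JG}, and the counts of unstable eigenvalues \cite{count}. For a GS there are infinitely many directions of either sign.

Sakaguchi and Malomed \cite{SM} studied a combination of an optical lattice (OL) and a nonlinear lattice (NL), in which the curves $N(\mu)$ have turning points. They concluded from simulations that GSs are stable when $dN/d\mu>0$, and supported this ``anti-VK'' rule by an averaged equation. They left open its validity in higher bandgaps. Their work also contains a paradox: broad GSs at the subharmonic commensurability appeared stable, although their envelope is the unstable Townes soliton.

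The closest analytical results are as follows. Pelinovsky, Sukhorukov, and Kivshar \cite{PSK} showed, by formal expansions and computations, that oscillatory instabilities arise when internal modes overlap bands with the opposite sign of energy; see also Ref. \cite{Kizin}. Our nonresonance condition is motivated by this mechanism. The exponentially weak pinning of broad solitons was calculated asymptotically in Refs. \cite{PSK,HAY}. Marangell, Susanto, and Jones \cite{MSJ} proved the instability of a class of GSs in piecewise-constant lattices. Ilan and Weinstein \cite{IW} justified the band-edge expansion of $N(\mu)$ for a uniform nonlinearity, drawing conclusions about stability in the semi-infinite gap. Norm thresholds induced by NLs were found in Refs. \cite{SM05,Bludov}. For nonlinear Dirac equations, which pose a similar difficulty, the spectral stability of small solitons \cite{BC} and a VK-type exclusion of non-oscillatory instabilities \cite{ARSV} have been proved. We know of no earlier proof that the anti-VK condition implies spectral stability in a finite gap of the continuous Gross-Pitaevskii equation.

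The aim of this work is to give such a proof, under an explicit bound on the amplitude, and to use it to decide the stability of broad GSs. Section 2 introduces the model and states the results. Section 3 contains the proofs, and Section 4 concludes the paper.

\section{Main results}

\subsection{The model}

The equation of Ref. \cite{SM} is
\[
i\phi_t=-\tfrac12\phi_{xx}-[\epsilon\cos(2\pi x)+g\cos(\pi qx)|\phi|^2]\phi,\qquad g=\pm1 .
\]
We set $z=\pi x$ and measure frequencies and $|\phi|^2$ in units of $\pi^2/2$. Then
\begin{equation}
i\phi_t=\hat H\phi+G|\phi|^2\phi,\qquad \hat H=-\partial_z^2-2Q\cos2z,\qquad G=-g\cos qz, \label{GPE}
\end{equation}
with $Q=\epsilon/\pi^2>0$. To return to the original units, multiply $\mu$ by $\pi^2/2$ and $N$ by $\pi/2$.

A GS is a solution $\phi=e^{-i\mu t}u(z)$, with real $u\in H^1(\mathbb R)$, $u\neq0$, and $\mu$ in a finite gap of $\hat H$. Its norm is $N=\int u^2dz$. Let $E$ be the gap edge nearest to $\mu$, and define
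\begin{equation}
\nu=|\mu-E|,\qquad s=\mathrm{sgn}(\mu-E),\qquad A_\tau=-s(\hat H-\mu+\tau Gu^2).
\end{equation}
Note that $A_1u=0$. A small perturbation $f_1-isf_2$ of $u$ obeys $\partial_tf=Tf$, where
\begin{equation}
T(f_1,f_2)=(A_1f_2,\,-A_3f_1).
\end{equation}
The essential spectrum of $T$ is imaginary. Let $K$ be the number of eigenvalues with $\mathrm{Re}\,\lambda>0$, and $K_r$ the number of real ones among them, both with algebraic multiplicity. Throughout, \emph{stable} means $K=0$.

\subsection{The stability criterion}

The criterion involves three kinds of quantities.

\emph{Level counts.} Let $n_\tau$ be the net number of eigenvalues of $A_\sigma$ which pass from $[0,\infty)$ into $(-\infty,0)$ as $\sigma$ grows from $0$ to $\tau$. We call a GS \emph{fundamental} if $n_1=0$ and $n_3=1$, which are the values for an ordinary ground-state soliton.

\emph{The slope.} If $A_3\rho=u$ has a solution, put $N'=-2(u,\rho)$, where $(\cdot,\cdot)$ is the $L^2$ product. On a smooth family of GSs, differentiation of $A_1u=0$ gives $\rho=-\partial_\nu u$, so that
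\begin{equation}
N'=s\,dN/d\mu .
\end{equation}
Set $\theta=1$ if $N'$ exists and $N'\geq0$, and $\theta=0$ otherwise.

\emph{The nonlinear shift and the mismatch.} These are
\begin{equation}
\beta=\max_z|Gu^2|,\qquad \Delta(\mu)=\min|E'+E''-2\mu|,
\end{equation}
the minimum being taken over $E'<\mu<E''$ in the spectrum of $\hat H$.

\medskip\noindent\textbf{Theorem 1.} \emph{Every GS satisfies}
\begin{equation}
K_r\geq n_3-n_1-\theta. \label{lower}
\end{equation}
\emph{If}
\begin{equation}
6\beta<\Delta(\mu), \label{nonres}
\end{equation}
\emph{then also}
\begin{equation}
K\leq n_3+n_1-\theta. \label{upper}
\end{equation}
\emph{In particular, a fundamental GS with $s\,dN/d\mu<0$ is always unstable. A fundamental GS obeying (\ref{nonres}) is stable if and only if $\theta=1$, i.e., $s\,dN/d\mu\geq0$.}
\medskip

Thus the anti-VK criterion holds in the lower half of a gap ($s=1$), and the VK criterion in the upper half. The proof applies to any bounded periodic potential and any bounded real $G(z)$.

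Condition (\ref{nonres}) is easy to check. The stationary equation gives $\nu\leq\beta$, and $\Delta(\mu)\geq\Delta(E)-2\nu$, where $\Delta(E)$ is the limit from inside the gap. Hence it suffices that
\begin{equation}
8\beta<\Delta(E). \label{simple}
\end{equation}
At $\epsilon=5$, the value used in Ref. \cite{SM}, the lowest band edges are $E_0=-0.1249$, $E_1=0.4633$, and $E_2=1.4725$. Therefore $\Delta(E_1)=E_0+E_2-2E_1=0.421$. This covers all GSs in the lower half of the first gap with amplitudes up to $0.5$, in the original units.

For large $Q$, both edges of band $n=0,1,\dots$ equal \cite{DLMF}
\[
-2Q+2(2n+1)\sqrt Q-[(2n+1)^2+1]/8+o(1).
\]
At an edge of band $n$, bands $n-j$ and $n+l$ give $E'+E''-2E=4(l-j)\sqrt Q+O(1)$ for $l\neq j$, and $-j^2+o(1)$ for $l=j\geq1$. Thus $\Delta(E)\simeq4\sqrt Q$ for $n=0$, and $\Delta(E)\to1$ for $n\geq1$. The criterion therefore applies in \emph{every} higher gap, once the OL is deep enough.

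\subsection{Broad gap solitons}

Let $\langle\cdot\rangle$ denote the spatial mean, and let $\psi$ be the real Bloch function at $E$, with $\langle\psi^2\rangle=1$. Write the adjacent band as $E-s\Omega(p)$, where $p$ is the quasimomentum counted from the edge:
\[
\Omega(p)=Dp^2-D_4p^4+O(p^6),\qquad D>0 .
\]
Let $R=(\hat H-E)^{-1}$ act on functions with a definite quasimomentum, and on their finite sums, with the component along $\psi$ removed. Define
\begin{gather}
\chi=2R\psi',\qquad \xi=2R\chi'+\tfrac12\langle\chi^2\rangle\psi,\nonumber\\
h=R(G\psi^3),\qquad y=G\psi^2\chi+2h',\qquad k=G\psi^2h, \label{cell}
\end{gather}
and the constants
\begin{gather}
\gamma=-s\langle G\psi^3h\rangle,\qquad a_1=-3s\langle G\psi^2h^2\rangle,\qquad a_2=\langle h^2\rangle,\nonumber\\
a_3=s\left[9\langle yRy\rangle-9\langle h^2\rangle+\langle Gh(6\psi\chi^2-30\psi^2\xi)\rangle\right],\label{coef}\\
a_4=s\left[2\langle G\psi h^3\rangle+9\langle kRk\rangle\right].\nonumber
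\end{gather}
For $\gamma>0$, put
\begin{equation}
N_c=\frac\pi2\sqrt{\frac D\gamma},\qquad C_1=\frac{2a_1}{\pi\gamma^{3/2}},\qquad
C_2=-\frac{11D_4}{4D^2}+\frac{a_2}\gamma+\frac{a_3}{4D\gamma}+\frac{3a_4}{4\gamma^2}. \label{C}
\end{equation}

\medskip\noindent\textbf{Theorem 2.} \emph{Let $E$ be an edge of any finite gap.}

(i) \emph{If $q\in2\mathbb Z$, $s\langle G\psi^4\rangle>0$, and $\Delta(E)>0$, there is a stable GS with any sufficiently small norm.}

(ii) \emph{If $q\notin2\mathbb Z$, rational or irrational, the norms of all GSs in the gap have a positive lower bound.}

(iii) \emph{If $q\notin2\mathbb Z$ and $\gamma>0$, then for all small $\nu$ there are GSs}
\begin{equation}
u=\Phi_\nu(z-Z)\psi(z)+O(\nu^{3/4}),\qquad
\Phi_\nu(z)=(\nu/\gamma)^{1/4}\,\mathrm{sech}^{1/2}\!\left(2\sqrt{\nu/D}\,z\right), \label{broad}
\end{equation}
\emph{with suitable centers $Z$. Uniformly in $Z$, their norm is}
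\begin{equation}
\frac N{N_c}=\begin{cases}1+C_1\nu^{1/2}+O(\nu),&3q\in2\mathbb Z,\\ 1+C_2\nu+O(\nu^{3/2}),&3q\notin2\mathbb Z.\end{cases} \label{norm}
\end{equation}

(iv) \emph{In case (iii), let $C$ be the coefficient, $C_1$ or $C_2$, which appears in (\ref{norm}). If $C<0$, all these GSs are unstable for small $\nu$, wherever they are centered. If $C>0$ and $\Delta(E)>0$, a stable one exists for every $N$ slightly above $N_c$.}
\medskip

By Eq. (\ref{broad}), the width of the envelope scales as the inverse square of the amplitude for irrational $q$ too. The exponent $1.85$ found in Ref. \cite{SM} at $q=\sqrt5-1$ is therefore not the limit value.

For the lower edge of the first gap at $\epsilon=5$, the coefficients are evaluated in Section 3.4, with the following outcome.
\begin{center}
\begin{tabular}{ccccl}
$q$&$g$&$N_c$ (original units)&$C$&GSs near the edge\\ \hline
$1$&$\pm1$&$2.64$&$C_2=-1.88$&unstable\\
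$\sqrt5-1$&$\pm1$&$3.61$&$C_2=-9.13$&unstable\\
$2/3$&$-1$&$3.34$&$C_1=-1.93$&unstable\\
$2/3$&$+1$&$3.34$&$C_1=+1.93$&stable ones exist
\end{tabular}
\end{center}
The first two rows correct the conclusion of Ref. \cite{SM} that the broadest GSs of these families are stable, which removes the paradox mentioned above. They do not determine the stability farther from the edge. The last row shows that a Townes envelope can nevertheless be stabilized.

Near a direct commensurability the result is universal. Let $q=2m+\eta$ with integer $m$, and assume $G_m\equiv-g\langle\psi^4\cos2mz\rangle\neq0$. Then, as $\eta\to0$,
\begin{equation}
N_c\simeq\frac{\pi D|\eta|}{\sqrt2\,|G_m|},\qquad C_2\simeq-\frac{283}{32D\eta^2}. \label{cusp}
\end{equation}
Hence any sufficiently small detuning between the lattices makes the broadest GSs unstable, in any gap and at any OL depth.

\section{Analytical methods}

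\subsection{The lower bound}

We use the spectral flow of a path of self-adjoint Fredholm operators, counted as the net number of eigenvalues entering $(-\infty,0)$. It is additive under direct sums, invariant under continuous congruence, and zero on contractible loops \cite{flow}. The argument extends the Jones-Grillakis bound \cite{JG} to GSs; cf. Refs. \cite{MSJ,Cox}.

For real $\lambda\geq0$ and $0\leq\tau\leq1$, consider the self-adjoint operator
\[
B(\tau,\lambda)=\begin{pmatrix}A_{3\tau}&\lambda\\ \lambda&-A_\tau\end{pmatrix}.
\]
The kernel of $B(1,\lambda)$ is that of $T-\lambda$. Since $B(0,\lambda)^2=A_0^2+\lambda^2$ and $u$ decays, $B$ is Fredholm. It is invertible for $\tau=0$ and for $\lambda>3\beta$. Hence the total flow vanishes along the path which first raises $\tau$ to $1$ at $\lambda=0$, and then raises $\lambda$ beyond $3\beta$.

The first leg contributes $n_3-n_1-1$, because the kernel of $A_1$ is spanned by $u$. At the start of the second leg, some number $j\geq0$ of zero eigenvalues become negative. The rest of that leg must cancel these contributions, so
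\[
K_r\geq n_3-n_1-1+j .
\]
It remains to show that $\theta=0$ implies $j\geq1$. Here $j$ is the number of negative eigenvalues of the Schur complement of $B(1,\lambda)$ on $\ker B(1,0)$, for small $\lambda>0$.

If $\rho$ exists, the diagonal element of this matrix on $(0,u)$ is
\[
-\lambda^2(u,\rho)+O(\lambda^3)=\lambda^2N'/2+O(\lambda^3),
\]
which is negative when $N'<0$. If $\rho$ does not exist, $A_3$ has a null vector $e$ with $(e,u)\neq0$. The matrix then has off-diagonal elements $\lambda(e,u)+O(\lambda^2)$ and diagonal elements $O(\lambda^2)$, so its determinant is negative. This proves (\ref{lower}).

\subsection{The upper bound}

The idea, which belongs to Krein's theory of signatures, is to split off an invariant subspace on which the energy is definite. We show that this subspace takes up all but $n_1+n_3$ of the negative directions.

\subsubsection{Splitting of the spectrum}

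For $0\leq\tau\leq1$, put
\[
M_\tau=\mathrm{diag}(A_{3\tau},A_\tau),\qquad T_\tau=\begin{pmatrix}0&1\\-1&0\end{pmatrix}M_\tau ,
\]
so that $T_1=T$. Let $\nu'$ be the distance from $\mu$ to the farther edge of the gap. The spectrum of $A_0$ consists of $\Sigma_+\subset[\nu,\infty)$ and $\Sigma_-\subset(-\infty,-\nu']$. One of these sets is bounded. Since $\Delta\leq\nu'-\nu$, condition (\ref{nonres}) gives $\nu'>6\beta$.

The operator $T_0$ is skew-adjoint. Its spectrum consists of the two sets $\Lambda_\pm=i\Sigma_\pm\cup(-i\Sigma_\pm)$, and the distance between them is exactly $\Delta$. As $\|T_\tau-T_0\|\leq3\beta<\Delta/2$, the spectrum of $T_\tau$ lies in the disjoint closed $3\beta$-neighborhoods of $\Lambda_+$ and $\Lambda_-$. Integration of the resolvent around the bounded one gives a decomposition into spectral subspaces,
\[
H^1\times H^1=\mathcal P_\tau\oplus\mathcal N_\tau ,
\]
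associated with $\Lambda_+$ and $\Lambda_-$, respectively. The resolvent maps $L^2$ into $H^2$, so the projectors are norm-continuous in $\tau$ on $H^1$.

The operator $T_\tau$ is skew-symmetric with respect to the energy form $(f,M_\tau f')$, and the contour may be taken symmetric under $\lambda\to-\bar\lambda$. Hence the two subspaces are $M_\tau$-orthogonal. The generalized kernel of $T_\tau$ lies in $\mathcal P_\tau$, because $\nu'>3\beta$.

The energy form is Fredholm on $H^1\times H^1$, and its kernel lies in $\mathcal P_\tau$. Its restriction to $\mathcal N_\tau$ is therefore represented by an invertible self-adjoint operator. It is negative at $\tau=0$, hence by continuity
\begin{equation}
(f,M_\tau f)\leq-c\|f\|_{H^1}^2,\qquad f\in\mathcal N_\tau,\quad 0\leq\tau\leq1. \label{neg}
\end{equation}
Here and below, $c$ stands for various positive constants.

\subsubsection{Counting the unstable modes}

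The spectrum of $M_\tau$ never contains $-\nu'/2$, since $3\beta<\nu'/2$. Let $\Pi_\tau$ and $\Pi_\tau^-$ be its spectral projectors for $(-\infty,-\nu'/2)$ and $(-\infty,0)$. The former is norm-continuous in $\tau$ on $H^1$. The difference $\Pi_\tau^--\Pi_\tau$ has finite rank, which equals $n_1+n_3$ at $\tau=1$.

By (\ref{neg}), $\|\Pi_\tau^-f\|_{H^1}\geq c\|f\|_{H^1}$ on $\mathcal N_\tau$. Therefore $\Pi_\tau:\mathcal N_\tau\to\mathrm{Ran}\,\Pi_\tau$ is a continuous family of semi-Fredholm maps. It is the identity at $\tau=0$, so its index is zero for all $\tau$ \cite{Kato}. Consequently,
\begin{equation}
\Pi_1^-\mathcal N_1\ \text{ has codimension }n_1+n_3\text{ in }\mathrm{Ran}\,\Pi_1^-. \label{codim}
\end{equation}

Let $\mathcal V\subset\mathcal P_1$ be a subspace on which the energy is nonpositive, with $\mathcal V\cap\ker M_1=\{0\}$. We claim that $\Pi_1^-$ is injective on $\mathcal N_1\oplus\mathcal V$. Indeed, the energy is nonpositive on this sum. If $\Pi_1^-f=0$, the energy of $f$ is also nonnegative, which forces $f\in\ker M_1\subset\mathcal P_1$. Then $f\in\mathcal V$, and so $f=0$. Now (\ref{codim}) yields
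\begin{equation}
\dim\mathcal V\leq n_1+n_3. \label{dim}
\end{equation}

Generalized eigenvectors of $T$ with eigenvalues $\lambda,\lambda'$ are $M_1$-orthogonal unless $\bar\lambda+\lambda'=0$. Hence the energy vanishes on the span $\mathcal V$ of those with $\mathrm{Re}\,\lambda>0$. Each generalized eigenspace lies in $\mathcal P_1$ or in $\mathcal N_1$, and (\ref{neg}) excludes the latter. Thus (\ref{dim}) gives $K\leq n_1+n_3$.

If $\theta=1$, adjoin $f_0=(\rho,0)$ to $\mathcal V$. We have $Tf_0=(0,-u)\neq0$ and $T^2f_0=0$. So $f_0$ belongs to $\mathcal P_1$ and is $M_1$-orthogonal to $\mathcal V$. Its energy is $-N'/2\leq0$, and $T$ is injective on the enlarged space. Now (\ref{dim}) gives $K+1\leq n_1+n_3$. Theorem 1 is proved.

\subsection{The averaging method with error bounds}

\subsubsection{The exact envelope functional and the threshold}

GSs are critical points of
\[
\mathcal S[u]=(u,A_0u)-\frac s2\int G|u|^4dz,\qquad \partial_\nu\mathcal S=N .
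\]
We reduce this functional in the Bloch representation, following the method of Refs. \cite{IW,Busch}. For $|p|\leq r$, with small fixed $r$, choose Bloch waves $\psi_p(z)e^{ipz}$ with $\langle|\psi_p|^2\rangle=1$ and $\langle\psi\psi_p\rangle>0$. Perturbation theory in $p$ gives $\psi_p=\psi+ip\chi-p^2\xi+O(p^3)$ and
\begin{equation}
1+sD=2\langle\psi'\chi\rangle,\qquad sD_4=(1+sD)\langle\chi^2\rangle-\langle\xi(\hat H-E)\xi\rangle. \label{D}
\end{equation}
Let $P$ be the projector onto these waves. Write $u=v+w$, with $Pw=0$ and
\[
v=\int_{-r}^r\hat\Phi(p)\psi_pe^{ipz}dp,\qquad \Phi=\int_{-r}^r\hat\Phi(p)e^{ipz}dp .
\]
Then $\|v\|_2=\|\Phi\|_2$, and $v$ is real when $\Phi$ is. The equation for $w$ is
\begin{equation}
w=-R_\mu G|v+w|^2(v+w),\qquad R_\mu=(\hat H-\mu)^{-1}(1-P). \label{w}
\end{equation}

For $l=1,2$, let $\|\cdot\|_{(l)}$ be the $L^l$ norm, over the Brillouin zone, of the $H^1(0,\pi)$ norm of the Bloch transform. Products become convolutions, so $\|f_1f_2\|_{(l)}\leq c\|f_1\|_{(1)}\|f_2\|_{(l)}$. Multiplication by $G$ shifts $p$ by $\pm q$. The operator $R_\mu$ is bounded at each $p$, uniformly for small $\nu$. Hence, for small $\|\hat\Phi\|_1$, iteration of (\ref{w}) gives a convergent power series with
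\[
\|w\|_{(l)}\leq c\|\hat\Phi\|_1^2\|\hat\Phi\|_l .
\]
No small denominators occur, even for irrational $q$. Substituting $w$ in $\mathcal S$, we obtain
\begin{equation}
\mathcal S=(\Phi,[\nu+\Omega(-i\partial_z)]\Phi)+\sum_{n\geq2}F_{2n}[\Phi],\qquad
|F_{2n}|\leq c^n\|\Phi\|_2^2\|\hat\Phi\|_1^{2n-2}. \label{red}
\end{equation}

The term $F_{2n}$ contains $n-1$ factors $G$. It is an integral over $2n$ momenta with a bounded kernel, subject to
\begin{equation}
p_1+\dots+p_{2n}+jq\in2\mathbb Z,\qquad |j|\leq n-1,\quad j\equiv n-1\ (\mathrm{mod}\ 2). \label{rule}
\end{equation}
Take $10r$ smaller than $2$ and than all nonzero distances from $q,2q,3q,4q$ to $2\mathbb Z$. For $n\leq5$, rule (\ref{rule}) then requires $jq\in2\mathbb Z$ and $\sum p_i=0$. Assume for now that $q\notin2\mathbb Z$. It follows that $F_4\equiv0$, and that $F_8\equiv0$ unless $3q\in2\mathbb Z$.

We can now prove (ii). Suppose that $N$ is small. Multiplying the stationary equation by $u$ and using $\|u\|_\infty^2\leq\|u\|_2\|u'\|_2$ gives $\|u\|_{H^1}^2\leq cN$. Hence $\nu\leq\beta\leq cN$, and $w$ is the unique small solution of (\ref{w}). Thus $\Phi\neq0$ is a critical point of (\ref{red}). Variation along $\Phi$, together with $\|\hat\Phi\|_1^2\leq c\|\Phi\|_2\|\Phi'\|_2$, gives
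\[
\|\Phi'\|_2^2\leq c\|\Phi\|_2^2\|\hat\Phi\|_1^4\leq cN^2\|\Phi'\|_2^2 .
\]
This is impossible for small $N$.

\subsubsection{Expansion of the functional}

For real $v$, set $w_1=-R_\mu Gv^3$. The iteration gives
\begin{gather*}
F_6=s(Gv^3,R_\mu Gv^3),\qquad F_8=-3s\int Gv^2w_1^2dz,\\
F_{10}=-2s\int Gvw_1^3dz+9s(Gv^2w_1,R_\mu Gv^2w_1).
\end{gather*}
Their kernels are smooth near zero momenta. After symmetrization they have no linear terms, since $\sum p_i=0$. In $F_8$ and $F_{10}$ we need only the leading order, $v=\Phi\psi$ and $w_1=-\Phi^3h$.

In $F_6$ we keep two derivatives, and use $R_\mu=R+s\nu R^2+O(\nu^2)$. From $v=\Phi\psi+\Phi'\chi+\Phi''\xi+\dots$ we get, with $Y=\Phi^3$,
\begin{gather*}
Gv^3=YG\psi^3+Y'G\psi^2\chi+3\Phi^2\Phi''G\psi^2\xi+3\Phi\Phi'^2G\psi\chi^2+\dots,\\
R(YG\psi^3+Y'G\psi^2\chi)=Yh+Y'Ry+Y''R[2(Ry)'+h]+\dots
\end{gather*}
After integration by parts, the first two terms of $Gv^3$ contribute
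\[
Y^2\langle G\psi^3h\rangle+Y'^2(\langle yRy\rangle-\langle h^2\rangle)
\]
to the density of $sF_6$. The other two contribute $\Phi^4\Phi'^2\langle Gh(6\psi\chi^2-30\psi^2\xi)\rangle$. With coefficients (\ref{coef}), the result is
\begin{multline}
\mathcal S=\int\big[(D\Phi'^2+\nu\Phi^2-\gamma\Phi^6)+a_1\Phi^8\\
+(-D_4\Phi''^2+\nu a_2\Phi^6+a_3\Phi^4\Phi'^2+a_4\Phi^{10})\big]dz+\dots \label{exp}
\end{multline}

\subsubsection{Existence and the norm}

Fix a small $\delta$, and set
\[
\nu=\alpha\delta^2,\qquad \tfrac12\leq\alpha\leq2,\qquad \Phi=\delta^{1/2}\Psi(\delta(z-Z)).
\]
By (\ref{red}), $\delta^{-2}F_{2n}=O(c^n\delta^{n-3})$ on bounded sets of $\Psi$ in $H^1$, uniformly in $Z$. The same holds for its derivatives in $\Psi$. The kernel of $F_6$ differs from its limit by $O(\delta^2+\delta\sum|p_i|)$ in the rescaled momenta. By Young's inequality, the nonlinear part of $\delta^{-2}\mathcal S$ therefore converges, with its derivatives, to $-\gamma\int|\Psi|^6$. The quadratic part differs from $\int(D|\Psi'|^2+\alpha|\Psi|^2)$ by $O(r^2)$ as a form on $H^1$.

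The limit functional has the critical point $\Phi_\alpha$, given by (\ref{broad}). Its second variations in the real and imaginary directions are the P\"oschl-Teller operators
\begin{equation}
-D\partial^2+\alpha-15\gamma\Phi_\alpha^4,\qquad -D\partial^2+\alpha-3\gamma\Phi_\alpha^4. \label{PT}
\end{equation}
The first has one negative eigenvalue, with an even eigenfunction, and its kernel is spanned by $\Phi_\alpha'$. The second is nonnegative, with the kernel spanned by $\Phi_\alpha$.

Restrict real $\Psi$ to the hyperplane $(\Psi,\Phi_1')=0$. Since $(\Phi_\alpha',\Phi_1')>0$, the first form in (\ref{PT}) is nondegenerate there, with one negative direction. This persists for the exact functional if $r$, and then $\delta$, are small enough. The truncation of $\Phi_\alpha$ to momenta below $r/\delta$ causes only exponentially small errors.

By (\ref{exp}), the gradient of $\delta^{-2}\mathcal S$ at $\Phi_\alpha$ is $O(\delta)$. It is $O(\delta^2)$ if $3q\notin2\mathbb Z$. The implicit function theorem gives a critical point on the hyperplane at this distance from $\Phi_\alpha$, unique in a ball whose radius is independent of $\delta$.

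Let $U(\nu,Z)$ be the corresponding field, and $S(\nu,Z)=\mathcal S[U]$. The center $Z$ and the hyperplane form local coordinates which do not depend on $\nu$. Therefore $S_\nu=\int U^2dz$, and $U$ is a GS exactly when $S_Z=0$. These are the GSs referred to in (iii) and (iv).

By (\ref{rule}), $Z$ enters only through the phases $2Z$ and $qZ$, so $S$ is smooth and quasiperiodic in $Z$. A continuous quasiperiodic function has a local minimum. Otherwise it would be eventually monotonic, and hence constant. This proves existence.

The difference between $S$ and the value of (\ref{exp}) at $\Phi_\nu$ is quadratic in the gradient estimated above. The required integrals, divided by $\int\Phi_\nu^2dz=N_c$, are
\begin{center}
\begin{tabular}{c|cccccc}
integrand&$\Phi'^2$&$\Phi^6$&$\Phi^8$&$\Phi^{10}$&$\Phi^4\Phi'^2$&$\Phi''^2$\\ \hline
value&$\frac{\nu}{2D}$&$\frac{\nu}{2\gamma}$&$\frac4{3\pi}\big(\frac\nu\gamma\big)^{3/2}$&$\frac{3\nu^2}{8\gamma^2}$&$\frac{\nu^2}{8D\gamma}$&$\frac{11\nu^2}{8D^2}$
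\end{tabular}
\end{center}
Thus, uniformly in $Z$,
\begin{equation}
\frac S{N_c}=\begin{cases}\nu+\frac23C_1\nu^{3/2}+O(\delta^4),&3q\in2\mathbb Z,\\ \nu+\frac12C_2\nu^2+O(\delta^5),&3q\notin2\mathbb Z.\end{cases} \label{S}
\end{equation}
The construction is analytic in $\alpha$, with the same bounds, in a fixed complex neighborhood of $[\frac12,2]$. By Cauchy's estimates, (\ref{S}) may be differentiated in $\nu$, each derivative costing a factor $\delta^{-2}$ in the remainder. One derivative gives (\ref{norm}) and completes the proof of (iii). A second shows that $S_{\nu\nu}$ has the sign of $C$, if $C\neq0$.

\subsubsection{Stability}

The dependence of $S$ on $Z$ is far too weak to appear in (\ref{S}). The following argument avoids calculating it.

At a GS $u=U$ we have $\beta=O(\delta)$. The block of $A_\tau$ on the range of $1-P$ is then invertible for $0\leq\tau\leq3$. So $n_\tau$ is the number of negative directions of the Schur complement on the range of $P$, which is positive at $\tau=0$. For $\tau=3$ and $\tau=1$, these complements are the real and imaginary second variations of (\ref{red}).

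By (\ref{PT}), the imaginary variation is positive on a hyperplane. It also has the exact null vector $\Phi$, so $n_1=0$. The real variation has one negative direction at fixed $Z$. Hence $n_3=1$ if $S_{ZZ}\geq0$, and $n_3=2$ if $S_{ZZ}<0$.

To find the slope, note that the gradient of $\mathcal S$ at $U$ equals $S_Z$ times a smooth vector. Differentiating this identity at a point where $S_Z=0$, we find
\[
A_3(U_\nu+\zeta U_Z)=-u\qquad\text{if}\qquad S_{\nu Z}+\zeta S_{ZZ}=0 .
\]
In that case $N'=S_{\nu\nu}+\zeta S_{\nu Z}$. If no such $\zeta$ exists, then $S_{ZZ}=0$, $A_3U_Z=0$, and $2(u,U_Z)=S_{\nu Z}\neq0$, so $N'$ does not exist. Consequently,
\begin{equation}
n_3-\theta=0\quad\Longleftrightarrow\quad\begin{pmatrix}S_{\nu\nu}&S_{\nu Z}\\S_{\nu Z}&S_{ZZ}\end{pmatrix}\geq0 , \label{Hess}
\end{equation}
and otherwise $n_3-\theta\geq1$.

If $C<0$, then $S_{\nu\nu}<0$, and (\ref{lower}) gives a real unstable eigenvalue.

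If $C>0$, take $N$ slightly above $N_c$. Choose $\delta$ so that (\ref{norm}), without the remainder, holds at $\nu=\delta^2$. For each $Z$, the function $S-N\nu$ is strictly convex on $[\delta^2/2,2\delta^2]$ and has an interior minimum. The minimal value is quasiperiodic in $Z$, so it has a local minimum too. This point is a GS of norm $N$ satisfying (\ref{Hess}). Condition (\ref{simple}) holds for small $\delta$, and (\ref{upper}) gives $K=0$. This proves (iv).

For (i), the leading nonlinear term is $F_4\simeq-(s/2)\langle G\psi^4\rangle\int|\Phi|^4dz$. We scale $\Phi=\delta\Psi(\delta(z-Z))$ and divide $\mathcal S$ by $\delta^3$. The limit is the functional of the focusing cubic equation. The second variations at its sech soliton have the properties listed after (\ref{PT}). The same construction gives $S=c\nu^{3/2}+O(\delta^4)$, so $S_{\nu\nu}>0$, and the preceding paragraph applies to every small $N$. Theorem 2 is proved.

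\subsection{Evaluation of the coefficients}

\subsubsection{Nearly commensurate lattices}

For $q=2m+\eta$, the near-edge Bloch waves dominate the resolvent, and $h\simeq-sG_m\psi\cos(\eta z)/(D\eta^2)$. Hence
\begin{gather*}
\gamma\simeq\frac{G_m^2}{2D\eta^2},\qquad a_2\simeq\frac{G_m^2}{2D^2\eta^4},\\
s\langle G\psi h^3\rangle\simeq-\frac{3G_m^4}{8D^3\eta^6},\qquad s\langle kRk\rangle\simeq-\frac{G_m^4}{32D^3\eta^6}.
\end{gather*}
By Section 3.3.2, $s(\langle yRy\rangle-\langle h^2\rangle)$ is the coefficient of $p^2$ in the symbol of the quadratic form in $Y$. The leading singular part of that symbol is $-(G_m^2/4D)[(\eta+p)^{-2}+(\eta-p)^{-2}]$. So $a_3\simeq-27G_m^2/(2D\eta^4)$, and
\[
D\eta^2C_2\to1-\frac{27}4-\frac{99}{32}=-\frac{283}{32},
\]
which gives (\ref{cusp}).

\subsubsection{The first bandgap at $\epsilon=5$}

Here $Q=0.506606$, $E=0.463293$, and $s=1$. On harmonics with wavenumbers $\kappa$, each problem in (\ref{cell}) is a tridiagonal system,
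\[
(\kappa^2-E)f_\kappa-Q(f_{\kappa-2}+f_{\kappa+2})=\text{source}.
\]
The values below come from solving these systems by hand, and can be checked by substitution. In all sectors used $\|R\|<3$, so a residual causes an error at most three times its size. We find
\begin{align*}
\psi&=1.4117\cos z+0.0839\cos3z+0.0017\cos5z,\\
\chi&=-2.8162\sin z-0.2264\sin3z-0.0054\sin5z,\\
\xi&=2.8242\cos z+0.0480\cos3z-0.0009\cos5z .
\end{align*}
Equation (\ref{D}) then gives $D=3.033$ and $D_4=16.03$.

The constants $\gamma$ and $C_2$ are even in $g$, while $C_1$ is odd, so we take $g=-1$. For $q=1$,
\[
h=-2.2308-0.1813\cos2z+0.0294\cos4z+0.0025\cos6z .
\]
In the other two cases, $h=\sum_nh_n\cos[(n+q)z]$, with
\begin{center}
\begin{tabular}{c|cccccc}
$q$&$h_{-5}$&$h_{-3}$&$h_{-1}$&$h_1$&$h_3$&$h_5$\\ \hline
$\sqrt5-1$&$-0.0053$&$-0.2784$&$-2.3948$&$-0.0164$&$0.0270$&$0.0022$\\
$2/3$&$-0.0014$&$-0.1855$&$-2.7671$&$-0.1123$&$0.0326$&$0.0027$
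\end{tabular}
\end{center}
For $q=2/3$ this gives $\gamma=1.657$ and $\langle G\psi^2h^2\rangle=2.151$, whence $C_1=-1.93$. The averages needed for $C_2$ are
\begin{center}
\small
\begin{tabular}{c|cccccc}
$q$&$\gamma$&$\langle h^2\rangle$&$\langle yRy\rangle$&$\langle Gh(6\psi\chi^2-30\psi^2\xi)\rangle$&$\langle G\psi h^3\rangle$&$\langle kRk\rangle$\\ \hline
$1$&$2.648$&$4.993$&$0.139$&$135.0$&$-8.909$&$0.097$\\
$\sqrt5-1$&$1.417$&$2.907$&$-2.512$&$73.11$&$-4.254$&$-1.377$
\end{tabular}
\end{center}
The four terms of $C_2$ in (\ref{C}) are thus
\begin{align*}
q=1:&\quad -4.794+1.886+2.843-1.813\approx-1.88,\\
q=\sqrt5-1:&\quad -4.794+2.051+1.416-7.807\approx-9.13 .
\end{align*}
Both totals are far larger than the truncation and rounding errors.

As a rough check, the GS in Fig. 1(b) of Ref. \cite{SM} has $q=1$, $\mu=2.629$, and $N=2.176$ in the original units. Its amplitude is not small, yet Eq. (\ref{norm}) gives $N\approx2.30$. The reported norm lies below $N_c=2.64$, in agreement with the negative slope.

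\section{Conclusion}

We have proved that the anti-VK condition is necessary for the stability of fundamental GSs in the lower half of any bandgap, and sufficient when $6\beta<\Delta$. This yields stable GSs of the continuous Gross-Pitaevskii equation, including ones in higher gaps. Away from the direct commensurability, the norm has a threshold, and the stability of broad GSs is controlled by one explicit coefficient. At $\epsilon=5$ it is negative for $q=1$ and $q=\sqrt5-1$, and positive for $q=2/3$ with $g=+1$.

The stability established here is spectral. It does not exclude a slow nonlinear transfer of energy between modes of opposite signatures. The sufficiency theorem also leaves out GSs which violate (\ref{nonres}), such as the large-amplitude ones at $\epsilon=5$. In view of the oscillatory instabilities found in Refs. \cite{PSK,Kizin}, some restriction of this kind appears unavoidable. Finding its sharp form is a natural next problem.

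\end{document}
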